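\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\soc}{soc}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Kb}{\mathcal K^b}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
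\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}

\begin{document}
\title[A Baer--Kaplansky theorem for tilting modules]
{A Baer--Kaplansky theorem for infinitely generated tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D90, 16E35; Secondary 16S50, 18G80}
\keywords{Tilting modules, endomorphism rings, derived equivalences}

\begin{abstract}
Consider two good tilting modules, of any cardinality and any finite projective
dimension, over two countable rings, two artin algebras, or two module-finite
algebras over complete local noetherian rings. We prove that every isomorphism
between their endomorphism rings is continuous and is induced by an equivalence
between the derived categories of the base rings. We obtain corresponding results
for derived equivalences between the endomorphism rings.
\end{abstract}
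\maketitle

\section{Introduction}

Classical tilting theory, as developed by Brenner and Butler~\cite{BB}, compares
an algebra $R$ with the endomorphism ring $S$ of a finitely generated tilting
module. By Happel's Theorem~\cite{H} the two rings have equivalent derived
categories, and Rickard~\cite{R} showed that tilting complexes account for all
pairs of derived equivalent rings. In particular, the ring $S$ alone determines
the derived category $\D(R)$.

For an infinitely generated tilting module $T$ the ring $S$ is much larger than
$R$, and $T$ no longer induces a derived equivalence. Bazzoni~\cite{B} proved
that, if $T$ is a suitable representative of a $1$-tilting class, then $\D(R)$ is
the quotient of $\D(S)$ by the kernel of $-\Lotimes_ST$. This was extended to all
good $n$-tilting modules by Bazzoni, Mantese and Tonolo~\cite{BMT}. Chen and Xi
identified the kernel with the derived category of a ring when $n=1$~\cite{CX1},
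and of an exact category in general~\cite{CX2}. For complexes, see Pan and
Xu~\cite{PX}.

Positselski and \v S\v tov\'\i\v cek~\cite{PS} recovered an equivalence by
replacing $S$-modules with contramodules over $S$, equipped with its finite
topology, and Hrbek~\cite{Hr} developed this approach for tilting complexes. All
these descriptions of $\D(R)$ use the ring $S$ together with a further datum,
either the left $S$-module $T$ or the topology it defines.

In this paper we ask whether that datum is needed: does the abstract ring $S$
still determine $\D(R)$, as it does in Happel's Theorem? The models for such a
statement are the theorem of Baer and Kaplansky~\cite{K1}, that a torsion abelian
group is determined by its endomorphism ring, and Camillo's theorem~\cite{C},
that a ring is determined up to Morita equivalence by the endomorphism ring of a
free module of countably infinite rank. Some restriction is unavoidable, since
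$S$ is also the endomorphism ring of the tilting module $S_S$.

We give a positive answer within the class of countable rings, and within the
class of module-finite algebras over complete semilocal noetherian rings, which
contains the artin algebras. In both classes, and for arbitrary good tilting
modules, Theorem~\ref{T:BK} states that every ring isomorphism
\[
\End_R(T)\longrightarrow\End_{R'}(T')
\]
is induced by a triangle equivalence $\D(R)\to\D(R')$ sending $T$ to $T'$, and is
a homeomorphism for the finite topologies. Thus $S$ is a complete invariant of
the pair $(\D(R),T)$, and Bazzoni's quotient functor is canonical.

This is deduced from Theorem~\ref{T:main}, which gives conditions under which an
equivalence $\D(S)\to\D(S')$ preserves the tensor kernels and so descends to an
equivalence $\D(R)\to\D(R')$. One of these conditions can be met over arbitrary
rings, after replacing the tilting modules by equivalent ones. When $T$ is
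countable there is also a formula for the kernel which does not mention $T$: it
consists of the complexes whose derived tensor product with every perfect complex
of left $S$-modules with countable cohomology is zero
(Proposition~\ref{P:intrinsic}).

The main point is to recognize the perfect complexes of $R$-modules inside the
thick subcategory generated by $T$. They are usually characterized by means of
infinite coproducts, but this subcategory need not have the required coproducts.
We use instead the fact that, over the rings considered here, dualizing a complex
which is too large to be perfect makes it strictly larger. An equivalence
provides two complexes, one over $R$ and one over $R'$, each having the
cohomology of the dual of the other, and this forces both to be perfect.

The results fail for right noetherian rings (Example~\ref{E:Small}). We have not
been able to decide whether they hold for all two-sided noetherian rings.

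\section{Preliminaries}

Rings are associative and unital, and are algebras over a commutative ring $k$,
which may be $\Z$. Modules are right modules unless otherwise stated. For a
module $M$, the class $\Add M$ (respectively $\add M$) consists of the summands
of arbitrary (respectively finite) direct sums of copies of $M$. We write
$M^\perp$ for the class of modules $N$ with $\Ext^i_R(M,N)=0$ for all $i\geq1$,
and use the analogous notation on the left and for classes of modules.

We denote by $\D(R)$ the unbounded derived category of $R$. Its objects
isomorphic to bounded complexes of projective modules form the subcategory
$\Kb(\Proj R)$. The smallest triangulated subcategory closed under summands and
containing an object $X$ is $\thick(X)$. The objects of $\per R=\thick(R)$ are the
perfect complexes, and they are exactly the compact objects of $\D(R)$. We put
\[
\Hom^*(X,Y)=\bigoplus_{i\in\Z}\Hom_{\D(R)}(X,Y[i]),\qquad H^*(X)=\Hom^*(R,X).
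\]
If $X$ is a bounded complex of projective modules, $X^*$ denotes the complex
$\Hom_R(X,R)$ of left modules. Thus $H^*(X^*)=\Hom^*(X,R)$.

\begin{Def}[\cite{AC}, \cite{BMT}]
An $R$-module $T$ is \emph{tilting} if, for some $n$,
\begin{enumerate}
\item[(T1)] $T$ has projective dimension at most $n$;
\item[(T2)] $\Ext^i_R(T,T^{(\lambda)})=0$ for all $i\geq1$ and all cardinals
$\lambda$;
\item[(T3)] there is an exact sequence $0\to R\to T^0\to\dots\to T^n\to0$ with
all $T^i\in\Add T$.
\end{enumerate}
It is \emph{good} if the $T^i$ can be chosen in $\add T$. Two tilting modules $T$
and $U$ are \emph{equivalent} if $\Add T=\Add U$.
\end{Def}

The \emph{finite topology} on $\End_R(T)$ has the annihilators of the finite
subsets of $T$ as a basis of neighbourhoods of zero. We will use the following
known results.

\begin{itemize}
\item (\cite{BH}, \cite{BS}) If $T$ is tilting, then $T^\perp=\mathcal S^\perp$
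for a set $\mathcal S$ of modules having finite resolutions by finitely generated
projective modules.

\item (\cite[Chapter 13]{GT}) If $T$ is tilting, then
$\Add T={}^\perp(T^\perp)\cap T^\perp$, and every tilting module in $\Add T$ is
equivalent to $T$.

\item (\cite{B}, \cite{BMT}) If $T$ is a good tilting module and $S=\End_R(T)$,
then the bimodule ${}_ST_R$ is faithfully balanced, and the functor
$G=-\Lotimes_ST$ induces a triangle equivalence $\D(S)/\Ker G\to\D(R)$.

\item (Kaplansky~\cite{K2}) A summand of a direct sum of countably generated
modules is a direct sum of countably generated modules.

\item (Erd\H os and Kaplansky) The dual of a vector space of infinite dimension
$\lambda$ has dimension at least $2^\lambda$.
\end{itemize}

\section{Recognizing perfect complexes}

Tilting modules play no role in this section. We begin with a standard criterion,
in the form in which we need it.

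\begin{Lem}\label{L:criterion}
Let $\kappa$ be an infinite cardinal and let $X$ be a bounded complex of
projective $R$-modules, each generated by at most $\kappa$ elements. If the
canonical map
\[
\Hom^*(X,R)^{(\kappa)}\to\Hom^*(X,R^{(\kappa)})
\]
is bijective, then $X$ is perfect.
\end{Lem}

\begin{proof}
Adding contractible complexes $R^{(\kappa)}\to R^{(\kappa)}$ and using
Eilenberg's trick, we may assume that the nonzero terms of $X$ are free of rank
$\kappa$. By hypothesis the natural map $Z\otimes_RX^*\to\Hom_R(X,Z)$ is a
quasi-isomorphism for $Z=R^{(\kappa)}$. By induction on the length, it is a
quasi-isomorphism for every bounded complex $Z$ with such terms, in particular
for $Z=X$.

Hence $1_X$ is homotopic to the image of a finite sum $\sum z_j\otimes f_j$. The
elements $z_j$ lie in a subcomplex $C\subseteq X$ whose terms are free of finite
rank. So $1_X$ factors through $C$ up to homotopy, and $X$ is a summand of $C$ in
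$\D(R)$.
\end{proof}

When $k$ is $\Z$ or a field, we call a $k$-module \emph{countable} if it is
countably generated over $k$. The countable $k$-modules are closed under
submodules, quotients and extensions. We will use the following observation.
\begin{enumerate}
\item[($*$)] If $\dots\to A_2\to A_1\to A_0$ are surjective maps of $k$-modules
and infinitely many of them are not injective, then $\varprojlim A_m$ is not
countable.
\end{enumerate}
Indeed, for $k=\Z$ the limit has at least $2^{\aleph_0}$ elements, and over a
field it is a product of infinitely many nonzero spaces.

The argument in the next lemma goes back to Gray~\cite{G}. Mittag-Leffler
conditions of this kind were brought into tilting theory in~\cite{BH}.

\begin{Lem}\label{L:tower}
Let $k$ be $\Z$ or a field, and let $(A_m)_{m\geq0}$ be a tower of countable
$k$-modules such that $\varprojlim A_m$ and $\limone A_m$ are countable. Then
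\[
\limone A_m=0=\limone A_m^{(\omega)},
\]
and the map $(\varprojlim A_m)^{(\omega)}\to\varprojlim A_m^{(\omega)}$ is
bijective.
\end{Lem}

\begin{proof}
Fix $r$, and for $m\geq r$ let $I_m$ be the image of $A_m$ in $A_r$. The module
$\limone I_m$ is a quotient of $\limone A_m$, so it is countable. It is also the
cokernel of $A_r\to\varprojlim A_r/I_m$. Therefore $\varprojlim A_r/I_m$ is
countable, and by ($*$) the chain $(I_m)$ is eventually constant, say with value
$B_r$.

Thus $(A_m)$, and hence also $(A_m^{(\omega)})$, satisfies the Mittag-Leffler
condition, which gives the vanishing of $\limone$. The limits of the two towers
are those of $(B_r)$ and $(B_r^{(\omega)})$. The maps $B_{r+1}\to B_r$ are
surjective, so by ($*$) almost all of them are bijective. This proves the last
assertion.
\end{proof}

For abelian groups the following result is classical; compare~\cite{NR}.

\begin{Prop}\label{P:countable}
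Let $k$ be $\Z$ or a field, let $R$ be countable as a $k$-module, and let
$X\in\Kb(\Proj R)$. If $H^*(X)$ and $\Hom^*(X,R)$ are countable, then $X$ is
perfect.
\end{Prop}

\begin{proof}
The complex $X$ has a bounded above resolution by countably generated free
modules. Since $X\in\Kb(\Proj R)$, the cokernels of its differentials are
projective in sufficiently low degrees. Truncating, and using Eilenberg's trick,
we may assume that $X$ is a bounded complex of countably generated free modules.

Write $X$ as the union of a chain of subcomplexes $C_0\subseteq C_1\subseteq\dots$,
each spanned by finitely many basis elements. For every complex $Z$ there is a
natural exact sequence
\begin{multline*}
0\to\limone\Hom_{\D(R)}(C_m,Z[-1])\to\Hom_{\D(R)}(X,Z)\\
\to\varprojlim\Hom_{\D(R)}(C_m,Z)\to0.
\end{multline*}
Taking for $Z$ the shifts of $R$, we see that for each $i$ the tower
$A_m=\Hom_{\D(R)}(C_m,R[i])$ satisfies the hypotheses of Lemma~\ref{L:tower}.
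Moreover $\Hom_{\D(R)}(C_m,R^{(\omega)}[i])=A_m^{(\omega)}$. Comparing the
sequences for $R[i]$ and $R^{(\omega)}[i]$, we obtain the hypothesis of
Lemma~\ref{L:criterion} with $\kappa=\aleph_0$.
\end{proof}

We turn to module-finite algebras. Here the size of a complex is measured by its
Koszul cohomology.

\begin{Not}\label{N:Koszul}
Let $(k,\m)$ be a complete local noetherian ring, let $x_1,\dots,x_d$ generate
$\m$, and let $K$ be the Koszul complex on these elements. If $k$ is a field we
take $d=0$ and $K=k$. For a complex $M$ of $k$-modules, the cohomology of
$M\otimes_kK$ is annihilated by $\m$. We define the cardinal
\[
w(M)=\dim_{k/\m}H^*(M\otimes_kK).
\]
\end{Not}

\begin{Prop}\label{P:complete}
Let $k$ be as in Notation~\ref{N:Koszul}, let $R$ be a module-finite $k$-algebra,
and let $X$ be a bounded complex of projective $R$-modules.
\begin{enumerate}
\item If $w(X)$ is infinite, then $w(X^*)>w(X)$.
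\item If $w(X^*)$ is finite, then $H^*(X^*)$ is finitely generated over $k$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $J$ be the Jacobson radical of $R$. Then $R/J$ is a finite dimensional
semisimple $k/\m$-algebra. Put $\rho=\dim_{k/\m}H^*(X/XJ)$.

The complex of left modules $R\otimes_kK$ has cohomology of finite length, so it
lies in the thick subcategory generated by $R/J$. Applying $X\otimes_R-$ shows
that $X\otimes_kK$ lies in the thick subcategory of $\D(k)$ generated by $X/XJ$.
As $w(X)$ is infinite, it follows that $\rho$ is infinite and $w(X)\leq\rho$.

Since $R$ is noetherian, the terms of $X^*$ are flat left modules. Since $R/J$ is
finitely presented, we have
\[
R/J\otimes_RX^*\cong\Hom_R(X,R/J)=\Hom_{R/J}(X/XJ,R/J).
\]
The cohomology of this complex is $\Hom_{R/J}(H^*(X/XJ),R/J)$, which has
dimension at least $2^\rho$. The elements $x_i$ act as zero on the complex, so it
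is a summand of the bounded complex
\[
N=(R/J\otimes_RX^*)\otimes_kK\cong R/J\Lotimes_R(X^*\otimes_kK).
\]
Each cohomology group of $N$ has a finite filtration by subquotients of the
groups $\Tor^R_p(R/J,H^q(X^*\otimes_kK))$. These have dimension at most
$\max(\aleph_0,w(X^*))$, because $R/J$ has a resolution by finitely generated
free modules. Hence $2^\rho\leq\max(\aleph_0,w(X^*))$, and so
\[
w(X^*)\geq2^\rho>\rho\geq w(X).
\]

(2) Let $(-)^\vee$ denote Matlis duality over $k$. Since $k$ is complete, we have
$R\cong R^{\vee\vee}$ and therefore $X^*\cong(X\otimes_RR^\vee)^\vee$. The terms
of $X\otimes_RR^\vee$ are $\m$-power torsion. Let $M_j$ be the tensor product of
$X^*$ with the Koszul complex on $x_1,\dots,x_j$. Then $H^*(M_j)\cong L_j^\vee$
for some $\m$-power torsion module $L_j$.

We prove by descending induction on $j$ that $H^*(M_j)$ is finitely generated.
For $j=d$ this is the hypothesis. Suppose that it holds for $j+1$. The module
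$H^*(M_j)/x_{j+1}H^*(M_j)$ embeds in $H^*(M_{j+1})$, so it is finitely generated.
Hence
\[
L_j^\vee/\m L_j^\vee\cong(\soc L_j)^\vee
\]
is finite dimensional. An $\m$-power torsion module with finite dimensional socle
is artinian, so $L_j^\vee$ is finitely generated. The case $j=0$ is the claim.
\end{proof}

We can now prove the main result of this section. For the whole of
$\Kb(\Proj R)$ the conclusion is due to Rickard~\cite{R}, and case (3) below is
his argument with a bound on the cardinalities. Cases (1) and (2) assume no
infinite coproducts.

\begin{Thm}\label{T:rigidity}
Let $\C\subseteq\Kb(\Proj R)$ and $\C'\subseteq\Kb(\Proj R')$ be thick
subcategories containing $R$ and $R'$ respectively, and let $E\colon\C\to\C'$ be
a $k$-linear triangle equivalence. Put $X=E^{-1}(R')$ and $Y=E(R)$. Assume one of
the following conditions.
\begin{enumerate}
\item $k$ is $\Z$ or a field, and the $k$-modules $R$, $R'$, $H^*(X)$ and
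$H^*(Y)$ are countable.
\item $k$ is a complete local noetherian ring, and $R$ and $R'$ are module-finite
over $k$.
\item There is an infinite cardinal $\kappa$ such that $\C$ and $\C'$ are closed
under $Z\mapsto Z^{(\kappa)}$, and all their objects have cohomology of
cardinality at most $\kappa$.
\end{enumerate}
Then $E$ restricts to an equivalence $\per R\to\per R'$.
\end{Thm}

\begin{proof}
It suffices to prove that $X$ and $Y$ are perfect, and by symmetry we need only
treat $X$. Represent both by bounded complexes of projective modules. The
equivalence $E$ gives isomorphisms of $k$-modules
\[
\text{(a)}\qquad H^*(X)\cong H^*(Y^*),\qquad H^*(X^*)\cong H^*(Y).
\]

(1) By (a) the module $\Hom^*(X,R)$ is countable, so
Proposition~\ref{P:countable} applies.

(2) For $Z\in\C$, the complex $Z\otimes_kK$ is obtained from $Z$ by forming
successively the cones of the multiplications by $x_1,\dots,x_d$. So it lies in
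$\C$, and $E(Z\otimes_kK)\cong E(Z)\otimes_kK$ because $E$ is $k$-linear. Thus
\begin{align*}
\Hom^*(R,X\otimes_kK)&\cong\Hom^*(Y,R'\otimes_kK),\\
\Hom^*(X,R\otimes_kK)&\cong\Hom^*(R',Y\otimes_kK).
\end{align*}
In other words, $w(X)=w(Y^*)$ and $w(X^*)=w(Y)$. If $w(X)$ were infinite, then
Proposition~\ref{P:complete}~(1), applied first over $R$ and then over $R'$,
would give
\[
w(X)<w(X^*)=w(Y)<w(Y^*)=w(X).
\]
Hence $w(X)=w(Y^*)$ is finite. By Proposition~\ref{P:complete}~(2) and (a), the
module $H^*(X)$ is finitely generated. Since $R$ is noetherian and
$X\in\Kb(\Proj R)$, the complex $X$ is perfect.

(3) The ring $R$ has cardinality at most $\kappa$. Resolving and truncating, we
may assume that the same is true of the terms of $X$. The objects $R^{(\kappa)}$
and $Y^{(\kappa)}$ are coproducts in $\C$ and $\C'$, so they correspond under
$E$. The map in Lemma~\ref{L:criterion} is thereby identified with
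\[
\Hom^*(R',Y)^{(\kappa)}\to\Hom^*(R',Y^{(\kappa)}),
\]
which is bijective.
\end{proof}

\section{The kernel of the derived tensor functor}

In this section we express the kernel in terms of perfect complexes, and we
examine tilting modules over countable rings.

\begin{Not}\label{N:tilting}
Let $T$ be a good tilting $R$-module, with $S=\End_R(T)$ and
$G=-\Lotimes_ST$. Let $T^\bullet$ be the complex $T^0\to\dots\to T^n$ given by
(T3), with terms in $\add T$. Put
\[
P=\Hom_R(T,T^\bullet),\qquad \PP=\thick(P)\subseteq\per S.
\]
For a second good tilting module $T'$, over a ring $R'$, the same symbols are
used with primes.
\end{Not}

The next lemma underlies the recollements in~\cite{CX1} and~\cite{CX2}. We
include the short proof.

\begin{Lem}\label{L:kernel}
In Notation~\ref{N:tilting}:
\begin{enumerate}
\item $G$ restricts to an equivalence $\per S\to\thick(T)$, which carries $\PP$
onto $\per R$;
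\item $\Hom_S(P,S)$ is a projective resolution of the left $S$-module $T$;
\item $\Ker G=\{M\in\D(S)\mid\Hom^*(Q,M)=0\text{ for all }Q\in\PP\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $G(S)=T$, and by (T2) the map $\Hom^*(S,S)\to\Hom^*(T,T)$ is
bijective. So $G$ is fully faithful on $\per S$. Idempotents split in $\per S$,
hence the essential image is $\thick(T)$. Finally $G(P)\cong T^\bullet\cong R$.

(2) We have $\Hom_S(P,S)\cong\Hom_R(T^\bullet,T)$. By (T2) this complex computes
$\mathbb R\!\Hom_R(R,T)=T$.

(3) By (2) we have $\Hom^*(P,M)\cong H^*(M\Lotimes_ST)$ for every $M\in\D(S)$,
and $P$ generates $\PP$.
\end{proof}

For countable tilting modules we obtain a description of the kernel in terms of
$S$ alone.

\begin{Prop}\label{P:intrinsic}
Let $k$ be $\Z$ or a field, and assume that the good tilting module $T$ is
countable as a $k$-module. Then $\thick({}_ST)$ consists of all perfect complexes
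of left $S$-modules with countable cohomology. Consequently, $M\in\Ker G$ if and
only if $M\Lotimes_SL=0$ for every such complex $L$.
\end{Prop}

\begin{proof}
The objects of $\thick({}_ST)$ have countable cohomology, and they are perfect by
Lemma~\ref{L:kernel}~(2). Conversely, let $L$ be perfect with countable
cohomology. Write $L=\Hom_S(Q,S)$ with $Q\in\per S$, and put $X=G(Q)$.

The ring $R$ embeds in $T^0$, so it is countable. Since $X\in\thick(T)$, it lies
in $\Kb(\Proj R)$ and has countable cohomology. Moreover
$\Hom^*(X,T)\cong H^*(L)$ is countable, and so is $\Hom^*(X,R)$, because
$R\in\thick(T)$. By Proposition~\ref{P:countable} the complex $X$ is perfect.
Thus $Q\in\PP$, and $L\in\thick({}_ST)$ by Lemma~\ref{L:kernel}~(2). The last
assertion follows at once.
\end{proof}

The following result will allow us to treat uncountable tilting modules over
countable rings. Here $k=\Z$.

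\begin{Prop}\label{P:summands}
Let $T$ be a good tilting module over a countable ring $R$.
\begin{enumerate}
\item Every module in $\Add T$ is a direct sum of countable modules.
\item A module $M\in\add T$ is countable if and only if every set of pairwise
orthogonal nonzero idempotents of $\End_R(M)$ is countable.
\item $R$ belongs to the thick subcategory generated by the countable modules in
$\add T$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Write $T^\perp=\mathcal S^\perp$ as in Section~2. We may take $\mathcal S$ to
be countable and closed under syzygies. Let $M$ be a countable module. The groups
$\Ext^1_R(C,M)$ with $C\in\mathcal S$ are countable. Iterating universal
extensions therefore gives a chain $M=M_0\subseteq M_1\subseteq\dots$ in which
each $M_{j+1}/M_j$ is a countable direct sum of modules in $\mathcal S$, and each
map
\[
\Ext^1_R(C,M_j)\to\Ext^1_R(C,M_{j+1})\qquad(C\in\mathcal S)
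\]
is zero. The union $B$ of the chain is countable and lies in $T^\perp$. By
Eklof's Lemma, $B/M\in{}^\perp(T^\perp)$.

Apply this construction to $R$ and then to the successive cokernels. We get an
exact sequence of countable modules
\[
0\to R\to B^0\to\dots\to B^{n-1}\to B^n\to0,
\]
where $B^n$ is the $n$-th cokernel. All the $B^i$ lie in ${}^\perp(T^\perp)$, and
$B^i\in T^\perp$ for $i<n$. Also $B^n\in T^\perp$, since
$\Ext^i_R(T,B^n)\cong\Ext^{i+n}_R(T,R)=0$ for $i\geq1$. Hence
$U=\bigoplus_iB^i$ is a countable tilting module in $\Add T$. So
$\Add T=\Add U$, and Kaplansky's theorem applies.

(2) The images of orthogonal idempotents are independent submodules, which gives
one implication. The other follows from (1).

(3) Decompose each $T^i$ as in (1). Choose a countable partial sum
$C^0\subseteq T^0$ containing the image of $R$, and inductively a countable
partial sum $C^{i+1}\subseteq T^{i+1}$ containing the image of $C^i$. The
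quasi-isomorphism $R\to T^\bullet$ factors through the subcomplex $C^\bullet$. So
$R$ is a summand of $C^\bullet$ in $\D(R)$.
\end{proof}

\section{Recovering the derived category}

We now combine the two preceding sections. Note that in cases (b) and (c) below
there is no restriction on the size of the tilting modules.

\begin{Thm}\label{T:main}
Let $T_R$ and $T'_{R'}$ be good tilting modules as in Notation~\ref{N:tilting},
and let $F\colon\D(S)\to\D(S')$ be a $k$-linear triangle equivalence. Assume one
of the following conditions.
\begin{enumerate}
\item[(a)] $k$ is $\Z$ or a field, and $T$ and $T'$ are countably generated as
$k$-modules.
\item[(b)] $k=\Z$, the rings $R$ and $R'$ are countable, and $F$ is induced by a
Morita equivalence.
\item[(c)] $k$ is a complete local noetherian ring, for instance a field, and $R$
and $R'$ are module-finite over $k$.
\item[(d)] There is an infinite cardinal $\kappa$ with $|T|,|T'|\leq\kappa$ such
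that $T\cong T^{(\kappa)}$ and $T'\cong T'^{(\kappa)}$.
\end{enumerate}
Then:
\begin{enumerate}
\item $F$ carries $\Ker G$ onto $\Ker G'$;
\item there is a $k$-linear triangle equivalence $\Phi\colon\D(R)\to\D(R')$ with
$\Phi\circ G\cong G'\circ F$;
\item $\Phi$ carries $\thick(T)$ onto $\thick(T')$.
\end{enumerate}
\end{Thm}

\begin{proof}
The equivalence $F$ preserves compact objects, so it restricts to an equivalence
$\per S\to\per S'$. By Lemma~\ref{L:kernel}~(1), this gives a $k$-linear triangle
equivalence
\[
E\colon\thick(T)\to\thick(T')
\]
with $E\circ G\cong G'\circ F$ on $\per S$. These two categories contain $R$ and
$R'$, and by (T1) they are contained in $\Kb(\Proj R)$ and $\Kb(\Proj R')$. We
check that Theorem~\ref{T:rigidity} applies to $E$.

In case (a) all objects of the two categories, including $R$ and $R'$, have
countable cohomology. So condition (1) of that theorem holds.

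In case (b) the functor $F$ carries $\add S$ onto $\add S'$, so $E$ carries
$\add T$ onto $\add T'$. By Proposition~\ref{P:summands}~(2), the countable
modules in these two classes correspond to each other. By
Proposition~\ref{P:summands}~(3), the complexes $E(R)$ and $E^{-1}(R')$ then have
countable cohomology. Again condition (1) holds.

Case (c) is condition (2).

In case (d), the objects $Z$ with $Z^{(\kappa)}\in\thick(T)$ and
$|H^*(Z)|\leq\kappa$ form a thick subcategory containing $T$. The same holds for
$T'$, so condition (3) is satisfied.

In every case, therefore, $E$ carries $\per R$ onto $\per R'$. By
Lemma~\ref{L:kernel}~(1) the functor $F$ carries $\PP$ onto $\PP'$, and (1)
follows from Lemma~\ref{L:kernel}~(3). So $F$ induces an equivalence between the
quotient categories. The composite
\[
\D(R)\simeq\D(S)/\Ker G\longrightarrow\D(S')/\Ker G'\simeq\D(R')
\]
is the functor $\Phi$ required in (2). It extends $E$, which proves (3).
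\end{proof}

\begin{Rem}
Conversely, a triangle equivalence $\D(R)\to\D(R')$ carrying $\thick(T)$ onto
$\thick(T')$ gives $\per S\simeq\per S'$, so that $S$ and $S'$ are derived
equivalent by~\cite{R}.

Condition (d) places no restriction on the rings or on the tilting classes. If
$U$ and $U'$ are any tilting modules, then for every sufficiently large $\kappa$
the equivalent modules $U^{(\kappa)}$ and $U'^{(\kappa)}$ are good and
satisfy~(d).
\end{Rem}

For isomorphisms, no linearity assumption is needed.

\begin{Thm}\label{T:BK}
Assume that $R$ and $R'$ are both countable, or that each of them is
module-finite over a complete semilocal commutative noetherian ring. Let $T_R$
and $T'_{R'}$ be good tilting modules, and let
$\varphi\colon\End_R(T)\to\End_{R'}(T')$ be a ring isomorphism. Then:
\begin{enumerate}
\item there are a triangle equivalence $\Phi\colon\D(R)\to\D(R')$ and an
isomorphism $\alpha\colon\Phi(T)\to T'$ such that
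$\varphi(s)=\alpha\,\Phi(s)\,\alpha^{-1}$ for all $s\in\End_R(T)$;
\item $\varphi$ is a homeomorphism for the finite topologies.
\end{enumerate}
In particular, $\End_R(T)\cong\End_{R'}(T')$ if and only if some triangle
equivalence $\D(R)\to\D(R')$ sends $T$ to $T'$.
\end{Thm}

\begin{proof}
Identify $S$ with $S'$ by means of $\varphi$, and let $F$ be the identity functor
of $\D(S)$.

(1) If $R$ and $R'$ are countable, Theorem~\ref{T:main}~(b) applies. In the other
case let $k$ be the centre of $S$. The bimodules ${}_ST_R$ and ${}_ST'_{R'}$ are
faithfully balanced, so they identify $k$ with the centres of $R$ and of $R'$.
Thus $k$ is a finite product of complete local noetherian rings, the rings $R$
and $R'$ are module-finite over $k$, and $F$ is $k$-linear. All the data
decompose along the factors of $k$, and Theorem~\ref{T:main}~(c) applies to each
factor.

In both cases we obtain an equivalence $\Phi$ and a natural isomorphism
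$\Phi\circ G\cong G'$. Let $\alpha$ be its value at the object $S$. Naturality
with respect to left multiplication by $s$ gives the required formula.

(2) The complex $X=\Phi^{-1}(R')$ is compact, so we may take it to be a bounded
complex of finitely generated projective modules. By (1) there is an isomorphism
of left $S$-modules
\[
T'=\Hom_{\D(R')}(R',T')\cong\Hom_{\D(R)}(X,T).
\]
An element on the right is represented by a map $X^0\to T$, and it is annihilated
by every endomorphism of $T$ vanishing on the finitely generated image of that
map. So the annihilator of each element of $T'$ is open in the topology defined
by $T$. By symmetry the two topologies coincide.
\end{proof}

Under the hypotheses of Theorem~\ref{T:BK}, every derived invariant of $R$ can
thus be read off from the endomorphism ring of any one good tilting module. The
constructions recalled in the Introduction also become intrinsic to that ring.
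This applies to the kernel $\Ker G$, and hence, for $n=1$, to the classes
$\mathcal E$ and $\mathcal M$ occurring in the Brenner--Butler equivalences
of~\cite{B}: the first consists of the modules in $\Ker G$, and the second is its
right perpendicular category. By (2) it applies as well to the category of
contramodules in~\cite{PS}. For path algebras we get the following consequence.

\begin{Cor}
Let $k$ be a field, and let $Q$ and $Q'$ be finite acyclic quivers. If some good
tilting modules over $kQ$ and $kQ'$ have endomorphism algebras which are
$k$-linearly derived equivalent, then $Q$ and $Q'$ have isomorphic underlying
graphs.
\end{Cor}

\begin{proof}
By Theorem~\ref{T:main}~(c) the algebras $kQ$ and $kQ'$ are derived equivalent,
and the underlying graph is a derived invariant by~\cite{H}.
\end{proof}

The next example shows that one cannot allow a complete local base ring in
condition (a), and that in condition (c) both rings must be module-finite.

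\begin{Ex}\label{E:Small}
Let $R=k=\Z_p$ be the ring of $p$-adic integers. The module
$T=\Q_p\oplus\Q_p/\Z_p$ is a good tilting module with endomorphism ring
\[
S=\begin{pmatrix}\Q_p&0\\ \Q_p&\Z_p\end{pmatrix}.
\]
This ring is right noetherian, although not left noetherian. Put $R'=S$ and
$T'=S_S$. The modules $T$ and $T'$ are countably generated over $k$, and their
endomorphism algebras are isomorphic. But $K_0(R)\cong\Z$ and
$K_0(R')\cong\Z^2$, so $R$ and $R'$ are not derived equivalent.
\end{Ex}

\begin{Rem}
Two questions remain open. We do not know whether Theorem~\ref{T:BK} holds
whenever $R$ and $R'$ are noetherian on both sides. We also do not know whether
condition (b) of Theorem~\ref{T:main} can be weakened to allow an arbitrary
derived equivalence $F$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AC} {\sc L. Angeleri H\"ugel, F. U. Coelho}, \textit{Infinitely generated
tilting modules of finite projective dimension}, Forum Math. 13 (2001), 239--250.

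\bibitem{B} {\sc S. Bazzoni}, \textit{Equivalences induced by infinitely generated
tilting modules}, Proc. Amer. Math. Soc. 138 (2010), 533--544.

\bibitem{BH} {\sc S. Bazzoni, D. Herbera}, \textit{One dimensional tilting modules
are of finite type}, Algebr. Represent. Theory 11 (2008), 43--61.

\bibitem{BMT} {\sc S. Bazzoni, F. Mantese, A. Tonolo}, \textit{Derived equivalence
induced by infinitely generated $n$-tilting modules}, Proc. Amer. Math. Soc. 139
(2011), 4225--4234.

\bibitem{BS} {\sc S. Bazzoni, J. \v S\v tov\'\i\v cek}, \textit{All tilting modules
are of finite type}, Proc. Amer. Math. Soc. 135 (2007), 3771--3781.

\bibitem{BB} {\sc S. Brenner, M. C. R. Butler}, \textit{Generalizations of the
Bernstein--Gelfand--Ponomarev reflection functors}, Lecture Notes in Math. 832,
Springer, 1980, 103--169.

\bibitem{C} {\sc V. Camillo}, \textit{Morita equivalence and infinite matrix
rings}, Proc. Amer. Math. Soc. 90 (1984), 186--188.

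\bibitem{CX1} {\sc H. X. Chen, C. C. Xi}, \textit{Good tilting modules and
recollements of derived module categories}, Proc. London Math. Soc. 104 (2012),
959--996.

\bibitem{CX2} {\sc H. X. Chen, C. C. Xi}, \textit{Symmetric subcategories, tilting
modules and derived recollements}, arXiv:2106.05514.

\bibitem{GT} {\sc R. G\"obel, J. Trlifaj}, \textbf{Approximations and endomorphism
algebras of modules}, second edition, de Gruyter, 2012.

\bibitem{G} {\sc B. I. Gray}, \textit{Spaces of the same $n$-type, for all $n$},
Topology 5 (1966), 241--243.

\bibitem{H} {\sc D. Happel}, \textit{On the derived category of a
finite-dimensional algebra}, Comment. Math. Helv. 62 (1987), 339--389.

\bibitem{Hr} {\sc M. Hrbek}, \textit{Topological endomorphism rings of tilting
complexes}, arXiv:2205.11105.

\bibitem{K1} {\sc I. Kaplansky}, \textbf{Infinite abelian groups}, University of
Michigan Press, 1954.

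\bibitem{K2} {\sc I. Kaplansky}, \textit{Projective modules}, Ann. of Math. 68
(1958), 372--377.

\bibitem{NR} {\sc R. J. Nunke, J. J. Rotman}, \textit{Singular cohomology groups},
J. London Math. Soc. 37 (1962), 301--306.

\bibitem{PX} {\sc S. Pan, H. Xu}, \textit{Recollements of derived categories from
$n$-term big tilting complexes}, arXiv:2608.19921.

\bibitem{PS} {\sc L. Positselski, J. \v S\v tov\'\i\v cek}, \textit{The
tilting-cotilting correspondence}, Int. Math. Res. Not. (2021); arXiv:1710.02230.

\bibitem{R} {\sc J. Rickard}, \textit{Morita theory for derived categories},
J. London Math. Soc. 39 (1989), 436--456.

\end{thebibliography}
\end{document}
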